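# The Solar Neutrino Oscillation Solution without a Solar Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the uniqueness of the large mixing angle (LMA) solution of the solar neutrino problem does not depend on a solar model. We derive exact inequalities for the mass composition of a $\nu_e$ leaving a medium. They hold for any number of active flavours and any degree of adiabaticity violation, and are saturated in the two-flavour case.

We apply them to every spherical Sun whose electron density does not increase outwards and is at most about twice the standard value at the centre. The SNO daytime data then exclude maximal mixing at $8.4\sigma$ and the whole range $\sin^2\theta_{12}\geq 1/2$ at $5.1\sigma$. This holds for any $^8$B flux, any radial distribution of the source and either mass ordering. For a centrally concentrated source, the mirror solution left open by JUNO is excluded at $11\sigma$. We also bound the $pp$ and $^7$Be survival probabilities. The gain over the current global fits is in generality: we do not reduce their errors on $\Delta m^2_{21}$ and $\sin^2\theta_{12}$.

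## 1. Introduction

Since 2004 the measurement of the solar oscillation parameters has largely moved from the Sun to nuclear reactors. One part of the solution still has to be taken from the Sun. The steps which led to this situation are the following.

- Bandyopadhyay, Choubey, Goswami, Petcov and Roy [1] combined the solar data with the 766 Ty KamLAND spectrum. Working in a Standard Solar Model (SSM) with a free $^8$B flux, they found a single MSW [2] solution, at $\Delta m^2_{21}=8.0\times10^{-5}$ eV$^2$ and $\sin^2\theta_{12}=0.28$. They rejected maximal mixing at $6\sigma$.

- The final SNO analysis [3], also with a free $^8$B flux, gave the daytime survival probability at 10 MeV:
$$P_{ee}^{\rm SNO}=0.317\pm0.016\,({\rm stat})\pm0.009\,({\rm syst}).\tag{1}$$

- With 207.2 days of reactor data, JUNO [4] obtained
$$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2,\qquad \sin^2\theta_{12}=0.3036\pm0.0064 .\tag{2}$$

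- The latest global fits [5, 6] are dominated by JUNO and reach about 1% and 1.8% on these two parameters. The reactor data, however, also admit a nearly degenerate mirror solution at $\sin^2\theta_{12}\simeq0.70$ [5]. The fits remove it with solar data analysed in an SSM.

The choice of octant is thus the step in which the solution still relies on a solar model. It also matters for the mass ordering, since vacuum oscillations cannot distinguish a simultaneous change of octant and ordering [7].

For two flavours, Parke's formula [8] gives $P_{ee}\geq1/2$ in the second octant as long as the level crossing probability is below 1/2. At maximal mixing it gives $P_{ee}=1/2$ for any profile [9]. Exact solutions exist for special profiles such as the exponential [10], and random density fluctuations have been studied in [11]. The closest recent work is that of Denton and Gourley [12], who let the solar density vary within parametric families. They keep the SSM production regions, assume adiabatic propagation and fix the octant. Super-Kamiokande has varied the size of the core [13]. We know of no earlier exact three-flavour bound which leaves both the profile and the source free.

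In this article we obtain such bounds. We first derive three inequalities for any number of flavours. Their starting point is the passivity of ground states, an idea from quantum thermodynamics [14]. We check them against known two-flavour solutions and show that they are sharp. We then apply them to three flavours, compare with Eq. (1), and test the stability of the result. Finally we give projections for low energy experiments. Standard weak interactions and CPT invariance are assumed throughout, so the solutions with non-standard interactions [7] are outside our scope.

## 2. Oscillation Analysis for an Arbitrary Density Profile

For $N$ active flavours the Hamiltonian is
$$H=H_0+VQ,\qquad Q=|\nu_e\rangle\langle\nu_e|,\qquad V=\sqrt2\,G_Fn_e ,\tag{3}$$
where $H_0$ has eigenvalues $m_i^2/2E$. In this Section we order them as $\lambda_1\leq\dots\leq\lambda_N$. Let $\Pi$ project on the $k$ lightest mass eigenstates, for any $k<N$, and define
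$$\Delta=\lambda_{k+1}-\lambda_k,\qquad p=\langle\nu_e|\Pi|\nu_e\rangle=\cos^2\gamma,\qquad 0<\gamma<\pi/2 .$$

We label the points of a trajectory by their distance $t$ from the exit point, measured *backwards*. We take $V(t)$ continuous and piecewise smooth, with finitely many monotonic stretches, $V(0)=0$, and $V>0$ for $t>0$. Density jumps are included as limits of steep ramps.

Let $w(t)$ be the probability that a $\nu_e$ produced at $t$ leaves the medium in one of the $k$ lightest states. In the absence of matter $w=p$. We find the following three results.

**(A)** Consider all stretches on which the density *increases* in the direction of flight. Let $R$ be the product of the factors by which it increases, with $R=1$ if there is no such stretch. Then
$$w\leq R\,p .\tag{4}$$
A falling density can therefore only move probability towards the heavier states, however it falls.

**(B)** Let $V(t)$ be single-peaked, that is, non-decreasing up to a maximum $V_*=V(t_*)$ and non-increasing afterwards. Monotonic profiles are a special case. If $V_*\leq\beta\Delta$ with $\beta<1$, then
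$$\left|\arccos\sqrt w-\gamma\right|\leq\alpha_0,\qquad \tan(\gamma+\alpha_0)=\frac{1+\beta}{1-\beta}\tan\gamma .\tag{5}$$
Equivalently, $\tan\alpha_0=\beta\sin2\gamma/(1-\beta\cos2\gamma)$. In particular $w\geq\cos^2(\gamma+\alpha_0)$, which reads
$$w\geq p-F(\beta,p),\qquad F(\beta,p)=\frac{4\beta\,p(1-p)}{(1-\beta)^2+4\beta(1-p)} .\tag{6}$$

**(C)** Let $V(t)$ be single-peaked and strictly decreasing for $t>t_*$, so that $v=V(t)$ labels the production points behind the peak. If the number of sources per unit $v$ is a non-decreasing function of $v$, their average obeys
$$\langle w\rangle\leq p .\tag{7}$$

All three follow from one energy balance. Let $S(t)$ be the evolution operator from the point $t$ to the exit, and let $X(t)=S^\dagger\Pi S$. Then $X$ is a projector of rank $k$, and
$$X(0)=\Pi,\qquad X'=i[H,X],\qquad w={\rm Tr}(XQ).$$
It follows that $\frac{d}{dt}{\rm Tr}(XH)=V'w$. Integration gives
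$$D(t)\equiv{\rm Tr}\,[(X-\Pi)H_0]=W(t)-V(t)\,w(t),\qquad W(t)=\int_0^tV'w\,dt' .\tag{8}$$

In the mass basis $0\leq X_{ii}\leq1$. Since ${\rm Tr}X=k$, the sums $\sum_{i>k}X_{ii}$ and $\sum_{i\leq k}(1-X_{ii})$ are equal. Hence
$$D=\sum_{i>k}\lambda_iX_{ii}-\sum_{i\leq k}\lambda_i(1-X_{ii})\ \geq\ \Delta\,{\rm Tr}[(1-\Pi)X]\ \geq\ \Delta\sin^2\alpha\ \geq\ 0 .\tag{9}$$
Here $\alpha(t)=\arcsin\|(1-\Pi)X\|$ is the largest angle between the ranges of $X$ and $\Pi$. The second inequality says that the Hilbert–Schmidt norm bounds the operator norm. Equation (9) is the passivity inequality [14], in a form with a gap that is known in the perturbation theory of subspaces [15].

Every unit vector in either range lies within an angle $\alpha$ of the other range. The angles between $\nu_e$ and the two ranges are $\arccos\sqrt w$ and $\gamma$. The triangle inequality then gives
$$\left|\arccos\sqrt w-\gamma\right|\leq\alpha .\tag{10}$$

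*Derivation of (A).* Put $m=W/V$. Equations (8) and (9) give $0\leq w\leq m$, and differentiation gives
$$m'=\frac{V'}{V}\,(w-m).$$
On the first monotonic stretch $m$ is a weighted mean of $w$, so $m\to p$ as $t\to0$. Where $V'\geq0$ we have $m'\leq0$. Where $V'<0$, so that the density increases in the direction of flight, we have $m'\leq m|V'|/V$. Integrating, $w\leq m\leq Rp$.

*Derivation of (B).* With $g=p-w$, Eq. (8) becomes
$$D=Vg-\int_0^tV'g\,dt' .\tag{11}$$
Let $G\geq0$ be the maximum of $g$ on $[0,t]$. By (A), $g\geq0$ up to $t_*$, so that part of the integral cannot increase $D$. The remaining part adds at most $(V_*-V)G$. Thus $D\leq V_*G$.

The angle $\alpha(t)$ is continuous and starts from zero. Suppose that it exceeds $\alpha_0$ somewhere. Then there is a first point at which it equals some $\alpha_1$ with $\alpha_0<\alpha_1<\pi/2-\gamma$. At that point Eq. (10) implies
$$G\leq\cos^2\gamma-\cos^2(\gamma+\alpha_1)=\sin\alpha_1\sin(2\gamma+\alpha_1).$$
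Since $\Delta\sin^2\alpha_1\leq D\leq\beta\Delta G$, we get $\sin\alpha_1\leq\beta\sin(2\gamma+\alpha_1)$. This is the same as
$$(1-\beta)\tan(\gamma+\alpha_1)\leq(1+\beta)\tan\gamma ,$$
which contradicts $\alpha_1>\alpha_0$. Hence $\alpha\leq\alpha_0$ everywhere, and Eq. (10) gives Eq. (5).

*Derivation of (C).* Behind the peak define $\Phi(v)=\int_v^{V_*}(w-p)\,dv'$. By (A), $W(t_*)\leq V_*p$. The condition $D\geq0$ therefore gives
$$v\,w(v)+\int_v^{V_*}w\,dv'\leq V_*p ,$$
or $\Phi-v\,d\Phi/dv\leq0$. So $\Phi/v$ is non-decreasing in $v$. It vanishes at $v=V_*$, and hence $\Phi(v)\leq0$ for all $v$. A non-negative, non-decreasing weight is a positive superposition of uniform weights on intervals $[v,V_*]$. Equation (7) follows.

## 3. Consistency Check with Two Flavour Solutions

For $N=2$ we have $\gamma=\theta$, and $w$ is the $\nu_1$ fraction. The mixing angle $\theta_m$ in matter of potential $\beta\Delta$ satisfies $2(\theta_m-\theta)=\alpha_0$. For a falling density which starts at this potential, (A) and (B) give
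$$\cos^2(2\theta_m-\theta)\leq w\leq\cos^2\theta .\tag{12}$$
The adiabatic value $w=\cos^2\theta_m$ lies in this interval.

For an exponential profile of scale height $r_0$ and a very high initial density, the exact result [10] is
$$w=\frac{e^{-\kappa\sin^2\theta}-e^{-\kappa}}{1-e^{-\kappa}},\qquad\kappa=2\pi r_0\Delta .$$
Convexity of the exponential gives $w\leq\cos^2\theta$, with equality as $\kappa\to0$. This agrees with (A).

The interval (12) cannot be narrowed. A uniform slab half an oscillation length thick reflects the state about a matter eigenstate, $\theta\to2\theta_m-\theta$, and attains the lower end. A slab of vanishing thickness attains the upper end. Intermediate thicknesses give every value in between.

The factor $R$ cannot be dropped either, as one expects from parametric enhancement [16]. Take two such half-wavelength slabs, the outer with $V=\Delta$ and the inner with $V=\Delta/R$. The two reflections give
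$$w=\cos^2\left[\theta-2\theta_m(\Delta)+2\theta_m(\Delta/R)\right].$$
At $V=\Delta$ one has $d(2\theta_m)/d\ln V=\frac12\cot\theta$. Therefore $w=Rp+O((R-1)^2)$, and Eq. (4) is saturated to first order.

## 4. Three Flavour Analysis of the Solar and Reactor Data

We now use the conventional labels of the mass eigenstates and write $u_i=|U_{ei}|^2$. For the mass splittings measured at reactors, solar neutrinos arrive as an incoherent mixture with fractions $w_i$. Neglecting as usual the rock above the detector, the daytime survival probability is
$$P_{ee}=\sum_iu_iw_i=u_2-(u_2-u_1)(w_1+w_3)-(u_1-u_3)\,w_3 .\tag{13}$$
Without matter it equals $P_{\rm vac}=\sum_iu_i^2$.

We assume only two things about the Sun:

1. The electron density $n_e(r)$ and the neutrino emissivity $\epsilon(r)$ are spherically symmetric.
2. The density does not increase outwards and is bounded by some value $n_c$.

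Every line of sight is then single-peaked. Half of the neutrinos are produced on the near side of the peak and have $R=1$. The other half first travel towards higher density, and we assume no limit on their $R$.

We call a source *centrally concentrated* if $\epsilon(r)/|n_e'(r)|$ does not increase with $r$. This holds, for instance, if neither the emissivity per electron nor the density scale height increases outwards. On a line of sight with impact parameter $b$, the number of sources per unit $V$ is proportional to
$$\frac{\epsilon(r)}{|n_e'(r)|\sqrt{1-b^2/r^2}} .$$
For a concentrated source this is non-decreasing in $V$, so (C) applies to the far side.

We first bound the $\nu_3$ fraction with (B). In normal ordering (NO) we let $\Pi$ project on $\nu_1$ and $\nu_2$, so that $\gamma=\theta_{13}$. In inverted ordering (IO) we let it project on $\nu_3$, so that $\gamma=\pi/2-\theta_{13}$, which gives a smaller $\alpha_0$. In both cases $\arcsin\sqrt{w_3}$ differs from $\theta_{13}$ by at most the NO value of $\alpha_0$. Since $\theta_{13}$ is small, the upward change of $w_3$ is the larger one. Thus, on every trajectory,
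$$|w_3-u_3|\leq\delta\equiv\frac{4\beta_3\,u_3(1-u_3)}{(1-\beta_3)^2+4\beta_3u_3} .\tag{14}$$

The splitting between $\nu_3$ and the nearest other state exceeds $2.3\times10^{-3}$ eV$^2$ [5, 6]. The potential obeys
$$2EV\leq1.526\times10^{-7}\,\xi\ {\rm eV}^2,\qquad \xi=\frac{E}{\rm MeV}\,\frac{n_c}{N_A\,{\rm cm}^{-3}} ,$$
so we may use $\beta_3=6.635\times10^{-5}\,\xi$. The SSM central density corresponds to $\xi\simeq1000$ at 10 MeV. We take $\xi\leq2000$ as our reference case. Some such limit is needed in NO, where a sufficiently dense core would reach the 1–3 resonance.

Next we let $\Pi$ project on $\nu_1$ in NO, and on $\nu_3$ and $\nu_1$ in IO. Result (A) gives $w_1\leq Ru_1$ and $w_1+w_3\leq R(u_1+u_3)$, respectively. With Eq. (14), both orderings obey
$$w_1+w_3\leq R\,(u_1+u_3)+\delta .\tag{15}$$
For a concentrated source, the average over the whole Sun obeys Eq. (15) with $R=1$.

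Consider now $\sin^2\theta_{12}\geq1/2$, so that $y=u_2-u_1\geq0$. Assume for the moment that $u_1\geq u_3$, and define
$$P_*=\tfrac12(1-u_3)^2+u_3^2-\tfrac12(1-3u_3)\,\delta .$$
We insert Eqs. (14) and (15) in Eq. (13) and use $u_{1,2}=(1-u_3\mp y)/2$. This gives
$$P_{ee}\geq P_*+\tfrac12\,y\,(y-\delta)-(R-1)\,y\,(u_1+u_3).\tag{16}$$
Using only $w_1+w_3\leq1$ in place of Eq. (15), we find for any $R$
$$P_{ee}\geq P_*-\tfrac12\,y\,(1-u_3-\delta).\tag{17}$$

At maximal mixing $y=0$, and $P_{ee}\geq P_*$ on every trajectory.

For an arbitrary source we apply Eq. (16) with $R=1$ to the near half and Eq. (17) to the far half. Their mean is
$$\langle P_{ee}\rangle\geq P_*-\tfrac14\,y\,(1-u_3-y)\geq P_*-\tfrac1{16}(1-u_3)^2 .\tag{18}$$

For a concentrated source, Eq. (16) with $R=1$ holds for the full average:
$$\langle P_{ee}\rangle\geq P_*+\tfrac12\,y\,(y-\delta)\geq P_*-\tfrac18\,\delta^2 .\tag{19}$$

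There remains the corner $u_1<u_3$, in which $u_2>1-2u_3$. Here Eq. (15) with $R=1$ gives $P_{ee}\geq u_2w_2\geq u_2(u_2-\delta)$. This exceeds 0.87 for all the values of $\delta$ in Table 1. The near half alone then contributes more than 0.43 to the average, so all the floors in the Table hold in this corner too.

In Table 1 we evaluate the floors for $u_3=0.0224$ [5]. For the mirror solution we take $\sin^2\theta_{12}\geq0.67$, which contains the reflected $3\sigma$ range of Eq. (2) and implies $y\geq0.3323$.

| Hypothesis | Source | $\xi\leq1000$ | $\xi\leq2000$ | $\xi\leq4000$ |
|---|---|---|---|---|
| $\sin^2\theta_{12}=1/2$ | any | 0.475 ($8.6\sigma$) | 0.471 ($8.4\sigma$) | 0.459 ($7.7\sigma$) |
| $\sin^2\theta_{12}\geq1/2$ | any | 0.415 ($5.3\sigma$) | 0.411 ($5.1\sigma$) | 0.399 ($4.5\sigma$) |
| $\sin^2\theta_{12}\geq1/2$ | concentrated | 0.475 ($8.6\sigma$) | 0.471 ($8.4\sigma$) | 0.458 ($7.7\sigma$) |
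| $\sin^2\theta_{12}\geq0.67$ | concentrated | 0.529 ($11.5\sigma$) | 0.523 ($11.2\sigma$) | 0.507 ($10.3\sigma$) |

*Table 1: Lower bounds on the daytime survival probability, valid for both mass orderings, and their distance from Eq. (1). The three columns have $\delta\leq0.0067$, $0.0153$ and $0.0413$.*

The floors hold at each energy separately, and hence for any energy average with positive weights. The significances involve two further, conventional steps. We treat the error of Eq. (1) as Gaussian, with total width 0.0184. We also read Eq. (1), which is the constant term of a quadratic fit in energy, as the mean survival probability around 10 MeV. We have not refitted the SNO events.

In the first octant, with $u_1\geq u_2\geq u_3$, Eq. (14) alone gives
$$P_{ee}\geq u_2-(u_2-u_3)(u_3+\delta).$$
The $3\sigma$ upper end of Eq. (1) is 0.372, which requires $u_2<0.386$ for $\xi\leq2000$. Together with the second row of Table 1, this gives for any source
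$$\sin^2\theta_{12}<0.40\qquad(3\sigma).\tag{20}$$
The corresponding limit in [1], from all solar data and an SSM, was 0.39. Of the two regions allowed by the reactor data, only that of Eq. (2) survives.

These conclusions are stable. Table 1 shows that a fourfold change in the density limit has a modest effect. Raising $u_3$ to the top of its $3\sigma$ range, 0.0241 [5], lowers each floor by less than 0.004.

One can also give up spherical symmetry and monotonicity altogether. For a general trajectory let $\Lambda$ be the sum of all decreases of $V$ in the direction of flight. It equals the initial potential plus the sum of all increases, so $\Lambda\leq V_{\max}(1+\ln R)$. Equation (11) gives
$$D\leq\left(V+\int_0^t|V'|\,dt'\right)\max|g|\leq2\Lambda\max|g| .$$
For the $\nu_3$ fraction, Eq. (10) gives $|g|=|w_3-u_3|\leq\sin\alpha\,\sin(2\theta_{13}+\alpha)$. The argument for (B) then yields Eq. (14) with $\beta_3$ multiplied by $2(1+\ln R)$, where $n_c$ now denotes the largest density on the path.

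For $R\leq1.5$ and $\xi\leq2000$ this gives $\delta\leq0.077$. The right side of Eq. (16) increases with $y$ in the mirror region, and we find $P_{ee}>0.427$. The corner $u_1<u_3$ again gives a much larger value. The mirror solution is therefore still excluded at about $6\sigma$ in a Sun of any shape, provided the density increases met along each trajectory multiply to at most 1.5.

## 5. Projections for Future Experiments

With the parameters fixed by Eq. (2), the same inequalities give tests of the MSW mechanism which do not involve the density profile. The vacuum value is $P_{\rm vac}=0.552\pm0.005$, and
$$P_{ee}-P_{\rm vac}=(u_1-u_2)(w_1-u_1)-(u_2-u_3)(w_3-u_3).\tag{21}$$

In NO, for a concentrated source, (A) and (C) give $\langle w_1\rangle\leq u_1$ and $\langle w_3\rangle\geq u_3$. Hence $\langle P_{ee}\rangle\leq P_{\rm vac}$ at every energy, with no limit on the density. In IO they give $\langle w_1+w_3\rangle\leq u_1+u_3$, and the ceiling is higher by at most $(u_1-u_3)\delta$.

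For any source, Eqs. (6) and (14) give the floor
$$P_{ee}\geq P_{\rm vac}-(u_1-u_2)\,F(\beta,p)-(u_1-u_3)\,\delta .\tag{22}$$
Here $\beta=2\sqrt2\,G_Fn_cE/\Delta m^2_{21}$, with $p=u_1$ in NO and $p=u_1+u_3$ in IO.

Take $n_c=110\,N_A\,{\rm cm}^{-3}$. At the $pp$ end point, 0.42 MeV, we have $\beta=0.095$ and $F<0.089$. At the 0.862 MeV $^7$Be line we have $\beta=0.196$ and $F<0.190$. In both cases $\delta<0.0006$. At the central values of Eq. (2), for concentrated sources and either ordering,
$$0.517<\langle P_{ee}\rangle_{pp}<0.553,\qquad 0.478<\langle P_{ee}\rangle_{\rm Be}<0.553 .\tag{23}$$

These ranges are wider than an SSM prediction. Their use is that a measurement significantly outside them could not be explained by any profile in this class.

## 6. Conclusions

We have derived exact inequalities for matter-induced conversion with any number of active flavours. They use neither the adiabatic approximation nor a reduction to two flavours.

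With them, the uniqueness of the LMA solution, obtained within an SSM in [1] and in the current global fits [5, 6], extends to every spherical Sun with a non-increasing density up to about twice the standard central value. In this class maximal mixing is excluded at $8.4\sigma$, and the whole second octant at $5.1\sigma$, wherever the neutrinos are produced. For a centrally concentrated source the mirror of the JUNO solution is excluded at $11\sigma$.

The increase over the $6\sigma$ of [1] is due to the later SNO data. What is new is that the exclusion no longer needs a solar model. The numerical ranges of $\Delta m^2_{21}$ and $\sin^2\theta_{12}$ are not improved here, and those of [5, 6] remain the most precise.

## References

[1] A. Bandyopadhyay, S. Choubey, S. Goswami, S. T. Petcov and D. P. Roy, hep-ph/0406328.

[2] L. Wolfenstein, Phys. Rev. D 17 (1978) 2369; S. P. Mikheyev and A. Yu. Smirnov, Sov. J. Nucl. Phys. 42 (1985) 913.

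[3] B. Aharmim et al. (SNO), Phys. Rev. C 88 (2013) 025501, arXiv:1109.0763.

[4] JUNO Collaboration, arXiv:2609.37895.

[5] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.

[6] F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662. See also "Global fit analysis of neutrino oscillations in the JUNO era", arXiv:2612.18488.

[7] P. Coloma and T. Schwetz, Phys. Rev. D 94 (2016) 055005; O. G. Miranda, M. A. Tórtola and J. W. F. Valle, JHEP 10 (2006) 008.

[8] S. J. Parke, Phys. Rev. Lett. 57 (1986) 1275.

[9] A. de Gouvêa, A. Friedland and H. Murayama, Phys. Lett. B 490 (2000) 125.

[10] S. T. Petcov, Phys. Lett. B 200 (1988) 373.

[11] H. Nunokawa, A. Rossi, V. B. Semikoz and J. W. F. Valle, hep-ph/9602307; A. B. Balantekin, J. M. Fetter and F. N. Loreti, astro-ph/9604061.

[12] P. B. Denton and C. Gourley, arXiv:2502.17546.

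[13] Super-Kamiokande Collaboration, arXiv:2611.17651.

[14] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273; A. Lenard, J. Stat. Phys. 19 (1978) 575. For projectors the inequality is due to K. Fan, Proc. Natl. Acad. Sci. USA 35 (1949) 652.

[15] V. Q. Vu and J. Lei, Ann. Statist. 41 (2013) 2905.

[16] P. I. Krastev and A. Yu. Smirnov, Phys. Lett. B 226 (1989) 341.
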